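\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SIZF}{\mathrm{SIZF}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\rr}{\mathrel{\mathbf{r}}}
\newcommand{\corners}[1]{$\ulcorner$\textsf{#1}$\urcorner$}

\title{Which Structural Set Theories Have the Existence Property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saving proved the existence and disjunction properties for a family of constructive structural set theories. We add Collection, Presentation and well-founded Materialization to his list of axioms and determine exactly which combinations, over a well-pointed $\Pi$-pretopos with natural numbers, have the existence property. There are three minimal obstructions: Presentation; Separation with Collection; and Separation with Replacement and Materialization. In particular, Palmgren's CETCS lacks the existence property. We also prove the disjunction property for many theories on the negative side. This confirms Saving's conjectures that $\SIZF$ has the disjunction property, and that $\SIZF_R$ with Materialization has the disjunction property but not the existence property.
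\end{abstract}

\tableofcontents

\section{Outline}

Section~\ref{sec:intro} reviews earlier work and fixes the metatheory. Section~\ref{sec:axioms} lists the axioms, proves two preliminary lemmas, and states the classification, Theorem~\ref{thm:main}, together with its companion for disjunctions, Theorem~\ref{thm:DP}.

Section~\ref{sec:slash} presents the slash argument in the generality that we need. The classification is proved in Section~\ref{sec:EP}. Its positive half consists of two reductions to theories that the slash can handle. Its negative half uses sheaves on the one-point compactification of a large discrete space.

Section~\ref{sec:DP} treats the disjunction property for theories without the existence property. The last section lists what remains open.

\section{Introduction}
\label{sec:intro}

\subsection{The existence and disjunction properties}

A theory has the \textbf{disjunction property} if, whenever it proves a disjunction of two sentences, it proves one of them. It has the \textbf{existence property} if each of its existential theorems has a provably definable witness.

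For material set theories, the first property is robust. Beeson \cite{Beeson} proved it for IZF, and Rathjen \cite{R05,R08} proved it for CZF and for extensions of both theories by the Presentation axiom. The second depends on the exact axioms. It holds for IZF formulated with Replacement \cite{Myhill}. It fails for IZF formulated with Collection, by Friedman and \v{S}\v{c}edrov \cite{FS85}, and for CZF, by Swan \cite{Swan}. For some theories with Collection and only bounded Separation, Rathjen \cite{R12} obtained definable inhabited sets of witnesses. His route from there to single witnesses is through ordinal analysis \cite{CR,R23}.

\subsection{Structural set theory}

A structural set theory axiomatizes the category of sets. The standard constructive examples are Palmgren's CETCS \cite{Palmgren} and Shulman's IETCS \cite{Shulman}. Saving \cite{Saving} defined the existence property in this setting. He proved both properties for a well-pointed Heyting pretopos with any combination of fourteen further axioms and schemes, among them Separation and Replacement.

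Three axioms of \cite{Shulman} are discussed by Saving but fall outside his theorem.
\begin{itemize}
\item \emph{Presentation}, which is an axiom of CETCS. Both properties are left open for that theory.
\item \emph{Materialization}. He conjectures that adding it to $\SIZF_R$ preserves the disjunction property and destroys the existence property.
\item \emph{Collection}. He shows that it can be added to a theory that proves its own validity in the stack semantics. He also deduces from \cite{FS85} that $\SIZF$ lacks the existence property, and conjectures that it has the disjunction property.
\end{itemize}
Over a well-pointed $\Pi$-pretopos with natural numbers, we decide the existence property for every combination of these three axioms with his. The failure caused by Presentation is concrete: no projective cover of $2^\N$ is definable. This remains so in the presence of power objects. In that respect it differs from Swan's counterexample, an instance of Fullness, for which a power set supplies a definable witness.

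\subsection{A note on the metatheory}

As in the classical reading of \cite{Saving}, we work in ZFC and assume a transitive model $\mathfrak M$ of ZFC. Every axiom below holds in the category of sets of any model of ZFC. In particular, our theories prove only true $\Sigma^0_1$ sentences.

Freyd covers and sheaves are formed inside $\mathfrak M$. For each fixed formula, the slash and the forcing relation are definable over $\mathfrak M$, so its Separation, Collection and Choice apply to them. English enclosed in \corners{corners} stands for its formalization.

\section{Language and Axioms}
\label{sec:axioms}

\subsection{Contexts and the existence property}

We use intuitionistic logic in the language $L$ of categories \cite[Definition 3.1]{Shulman}. It has a sort of objects, called sets, and a sort of arrows $X\to Y$ for any two objects. Its atomic formulas are equations between parallel arrows. We write $a\in A$ for $a:1\to A$.

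A context $\Delta$ is a finite list of sorted variables, which we regard as a diagram. Its arrows may have parameters as domains or codomains. An isomorphism between two $\Delta$-diagrams is a family of isomorphisms between their objects that commutes with their arrows and is the identity on parameters. Every formula is provably invariant under isomorphism. The formula $\exists!\Delta\,\phi$ says that some diagram satisfies $\phi$, and that between any two such diagrams there is exactly one isomorphism.

\begin{definition}[Saving]
A theory $T$ has the \textbf{existence property} if, whenever $T\vdash\exists\Theta\,P(\Theta)$, there are a context $\Delta$, a formula $Q(\Delta)$, and terms $c$ in context $\Delta$ such that
\[T\vdash\exists!\Delta\,Q(\Delta)\qquad\text{and}\qquad T\vdash\exists\Delta\,(Q(\Delta)\land P(c)).\]
\end{definition}

In $L$ the only object-terms are variables, so the objects in $c$ are among those of $\Delta$.

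A \textbf{family} $\rho$ of $\Theta$-diagrams over $U$ is a $\Theta$-diagram in $\Set/U$, where a parameter $A$ is read as $U\times A$. Its fibre at $u\in U$ is $\rho_u$. The formula $\phi(\rho_u)$ says that some pullback of $\rho$ along $u$ satisfies $\phi$.

\subsection{The axioms}

Our base theory $\B$, called CETCS$^-$ in \cite{Saving}, says that $\Set$ is a well-pointed pretopos with dependent products and a natural numbers object. Well-pointed means that $1$ is a strong generator, is indecomposable and projective, and has no arrow to $0$. The theory $\B$ proves separation and unique choice for bounded formulas. Because of dependent products, quantifiers over arrows between given sets, or between fibres of given families, count as bounded.

A \textbf{graph} is a set with a binary relation $\prec$. A subset or formula is \textbf{inductive} if it holds of a node whenever it holds of all predecessors of that node. A graph is \textbf{well-founded} if its only inductive subset is the whole set, and \textbf{extensional} if nodes with the same predecessors are equal. A set is \textbf{materializable} if it injects into an extensional well-founded graph.

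The axioms of Saving's theorem that are not part of $\B$ will be called the \textbf{old axioms}. We keep his labels.
\begin{itemize}
\item[P2] Induction on $\N$ for all formulas.
\item[P3] Induction on well-founded graphs for all formulas.
\item[P6] W-types exist.
\item[P7] Replacement of Functions. Over $\B$ this says that if $\forall a\in A\,\exists!b\in B\,\phi(a,b)$, then $\phi$ defines an arrow $A\to B$.
\item[P8] \textbf{Replacement} (of Contexts): if $\forall u\in U\,\exists!\Theta\,\phi(u,\Theta)$, there is a family $\rho$ over $U$ with $\forall u\in U\,\phi(u,\rho_u)$.
\item[I1] There is a subobject classifier $\Omega$.
\item[I2] \textbf{Separation}: $\{a\in A\mid\phi(a)\}$ exists, for all formulas $\phi$.
\item[C1] Markov's principle for arrows $\N\to2$.
\item[C2] $\neg\neg$\corners{Equality of parallel arrows is decidable}.
\item[C3] $\neg\neg\forall\Delta\,(\phi\lor\neg\phi)$, for all formulas $\phi(\Delta)$.
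\item[C4] $\neg\neg$\corners{Every set is projective}.
\end{itemize}
The \textbf{new axioms} are the following.
\begin{itemize}
\item \textbf{Collection}: if $\forall u\in U\,\exists\Theta\,\phi(u,\Theta)$, there are a surjection $p:W\to U$ and a family $\rho$ over $W$ with $\forall w\in W\,\phi(pw,\rho_w)$.
\item \textbf{Presentation}: every set is a quotient of a projective set.
\item \textbf{Materialization}: every set is materializable.
\end{itemize}
Thus CETCS is $\B$ + Presentation, and IETCS is $\B$ + I1. The theories $\SIZF_R$ and $\SIZF$ are IETCS + Separation with Replacement and Collection respectively. Separation implies P2, P3 and P7, Replacement implies P7, and I1 implies P6 \cite{MP}.

\begin{remark}[The shape of the axioms]
\label{rem:shape}
The \textbf{basic predicates} say that a diagram is, in order: a finite limit, a finite sum, the quotient of an equivalence relation, a dependent product, a natural numbers object, a W-type, or a subobject classifier. The last two are counted only in theories with the corresponding axiom. Auxiliary objects, such as pullbacks, are included in the diagram.

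A formula is \textbf{positive} if it is built from equations and basic predicates by finite conjunctions, finite disjunctions, and existential quantifiers over arrows. Each basic predicate is a finite conjunction of formulas $\forall\Theta(\alpha\to\beta)$, with $\alpha,\beta$ positive in earlier basic predicates. The axioms P6 and I1, and all axioms of $\B$ except that $1$ is a strong generator, can be written as
\begin{equation}\label{eq:shape}
\forall\Delta\,(\alpha\to\exists\Theta\,\beta)
\end{equation}
with $\alpha,\beta$ positive and $\Theta$ possibly empty.
\end{remark}

\subsection{Descent and materializable sets}

Everything in this subsection is proved in $\B$. The first lemma is the argument of \cite[Section 7]{Shulman} that Collection implies Replacement, stated for one formula at a time.

\begin{lemma}
\label{lem:descent}
Suppose $\forall u\in U\,\exists!\Theta\,\phi(u,\Theta)$. Then a family as in the conclusion of Replacement is unique up to unique isomorphism over $U$. It exists if the conclusion of Collection holds for $\phi$.
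\end{lemma}

\begin{proof}
Given two such families $\rho,\rho'$, the set of pairs consisting of $u\in U$ and an isomorphism $\rho_u\cong\rho'_u$ maps bijectively to $U$. This proves uniqueness.

Now let $p$ and $\rho$ be as in Collection. On each total space of $\rho$, identify a point over $w$ with a point over $w'$ if $pw=pw'$ and the unique isomorphism $\rho_w\cong\rho_{w'}$ takes the first to the second. This is a bounded equivalence relation. The arrows of $\rho$ pass to the quotients, giving a family over $U$ whose fibre at $pw$ is isomorphic to $\rho_w$.
\end{proof}

\begin{lemma}
\label{lem:layer}
Let $A_1,\dots,A_k$ be materializable, and let $R_i\subseteq A_i\times W$. If each $w\in W$ is determined by the $k$ sets $\{a\mid R_i(a,w)\}$, then $W$ is materializable.
\end{lemma}

\begin{proof}
We may assume that each $A_i$ is an extensional well-founded graph. Define a graph on $\{t_0,\dots,t_{k+1}\}+A_1+\dots+A_k+W$ as follows. The tag $t_0$ has no predecessors, and $t_{i+1}$ has only $t_i$. A node of $A_i$ has its old predecessors together with $t_0$ and $t_i$. The predecessors of $w\in W$ are $t_0$, $t_{k+1}$, and all $a\in A_i$ with $R_i(a,w)$.

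The tags among the predecessors of a node determine its summand, and determine the node if it is a tag. Extensionality therefore follows from the hypotheses. An inductive subset contains the tags, then each $A_i$, and then $W$.
\end{proof}

Let $\M$ be the full subcategory of materializable sets.

\begin{corollary}
\label{cor:M}
The category $\M$ contains $\N$ and is closed under subsets, quotients, finite limits, finite sums and dependent products. It is closed under W-types and contains $\Omega$ when these exist. For diagrams in $\M$, the basic predicates and well-foundedness hold in $\M$ exactly when they hold in $\Set$.
\end{corollary}

\begin{proof}
For $\N$ use the successor relation, and closure under subsets is clear. Lemma~\ref{lem:layer} gives the other closure properties. A pair is determined by its components. An element of a sum or quotient is determined by its preimages. An element of a dependent product is determined by its base point and the image of its section. An element of $\Omega$ is determined by a subset of $1$.

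For the W-type of $B\to A$, relate a tree to its paths $(a_0,b_1,a_1,\dots,b_n,a_n)$, which record node and edge labels starting from the root. By induction on trees, two trees with the same paths are equal. Finite sequences from $A+B$ form a subquotient of $(1+A+B)^\N$, so the lemma applies again.

The last assertion follows because $\M$ is full, contains the universal objects in question, and is closed under subsets.
\end{proof}

\subsection{The Main Theorem}

In the next two theorems, $T$ is $\B$ together with any combination of the old and new axioms. Each scheme is included whole or not at all.

\begin{theorem}
\label{thm:main}
The theory $T$ has the existence property if and only if it includes none of the following:
\begin{enumerate}
\item[(N1)] Presentation;
\item[(N2)] both Separation and Collection;
\item[(N3)] all three of Separation, Replacement and Materialization.
\end{enumerate}
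When it has the existence property, it also has the disjunction property.
\end{theorem}

So there are three maximal combinations with the existence property. The first is Saving's, consisting of all the old axioms. The second is obtained from it by exchanging Replacement for Materialization. The third consists of all the axioms except Separation and Presentation.

\begin{theorem}
\label{thm:DP}
The theory $T$ has the disjunction property in each of these cases as well:
\begin{enumerate}
\item[(a)] $T$ includes neither Collection nor Presentation;
\item[(b)] $T$ includes I1, and includes Collection if it includes P7 or P8.
\end{enumerate}
In particular, this holds whenever $T$ includes I1 and omits Presentation.
\end{theorem}

\begin{corollary}
CETCS does not have the existence property. Each of $\SIZF_R$ + Materialization, $\SIZF$, IETCS + Presentation and $\SIZF$ + Presentation has the disjunction property but not the existence property.
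\end{corollary}

\section{The Slash over a Theory with Constants}
\label{sec:slash}

The method of this section is Saving's combination of Friedman's slash \cite{Friedman} with the Freyd cover. We repeat the verification because we shall later use constants that are not definable.

\subsection{Completions and the Freyd cover}

Consider recursively enumerable extensions of $\B$ in $L$ with constants. Such a theory is \textbf{sound} if it holds in the category of sets of some $\omega$-model of ZFC, for some interpretation of the constants. It is \textbf{term-complete} if each of its theorems $\exists!\Delta\,\phi$ has closed terms as provable witnesses.

Given a theory $S_0$, add for every proof of a sentence $\exists!\Delta\,\phi$ new constants $c$ and the axiom $\phi(c)$, and repeat this $\omega$ times. The result is the \textbf{definitional completion}. Using all proofs of sentences $\exists\Delta\,\phi$ instead gives the \textbf{Henkin completion}. Both are term-complete and conservative over $S_0$, and both are sound if $S_0$ is.

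Suppose $S_0$ has no constants. Finitely many constants of its definitional completion, together with those involved in their definitions, form a diagram that $S_0$ proves to exist uniquely. Hence $S_0$ has the existence property if its existential theorems have closed witnesses in that completion.

Fix a sound, term-complete theory $S$. Let $\mathcal C$ be the category of its closed terms modulo provable equality. Provable universal constructions are named by closed terms, and so are their mediating arrows. Thus $\mathcal C$ is a $\Pi$-pretopos with natural numbers, and it has W-types or a subobject classifier if $S$ proves P6 or I1. A basic predicate holds in $\mathcal C$ exactly when $S$ proves it.

Write $\Gamma=\mathcal C(1,-)$. An object $A$ of the \textbf{Freyd cover} $F$ consists of a set $A^+$, an object $A^-$ of $\mathcal C$, and a function $A^+\to\Gamma A^-$. Arrows are commuting pairs. The arrows $1\to A$ correspond to the elements of $A^+$.

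It is standard that $F$ has all the structure just listed for $\mathcal C$, and that $(-)^-$ preserves it; see \cite{MP} for the predicative part. Finite limits, sums and quotients are computed componentwise. The plus part of a dependent product consists of compatible pairs of sections. Also $\N^+=\omega$ and $\Omega^+=\Gamma\Omega^-+1$. For a W-type, one takes $W^-$ in $\mathcal C$ and then the initial algebra of the induced polynomial functor on sets over $\Gamma W^-$. Plus parts show that $1$ is indecomposable, projective and nonzero in $F$.

For a formula $\phi$ with parameters in $F$, call $\phi$ \emph{provable} if $S$ proves it of their minus parts. We say that $\phi$ is \textbf{slashed} according to these clauses:
\begin{itemize}
\item An equation is slashed if it holds in $F$. The formula $\top$ is slashed and $\bot$ is not.
\item A conjunction or disjunction is slashed if both parts or one part, respectively, is slashed.
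\item $\exists x\,\phi$ is slashed if $\phi(c)$ is slashed for some $c$ in $F$.
\item $\phi\to\psi$ is slashed if it is provable, and $\psi$ is slashed whenever $\phi$ is.
\item $\forall x\,\phi$ is slashed if it is provable, and $\phi(c)$ is slashed for all $c$ in $F$.
\end{itemize}
Slashed formulas are provable, and they are closed under intuitionistic deduction \cite[Section 4]{Saving}.

\subsection{The old axioms are slashed}

\begin{proposition}
\label{prop:slash}
The axioms of $\B$ are slashed. So is every old axiom or scheme that $S$ proves, and every negated sentence that $S$ proves.
\end{proposition}

\begin{proof}
\emph{$\B$, P6 and I1.} Call a formula \emph{transparent} if, for all parameters, it is slashed exactly when it is true in $F$. Equations are transparent, and transparency is preserved by $\land$, $\lor$ and $\exists$. If $\alpha,\beta$ are transparent, then $\forall\Theta(\alpha\to\beta)$ is slashed exactly when it is both true in $F$ and provable. A basic predicate that is true in $F$ is true in $\mathcal C$, hence provable. By Remark~\ref{rem:shape}, the basic predicates are therefore transparent, one after another, and the axioms of the form \eqref{eq:shape} are slashed.

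Suppose it is slashed that $m$ is a mono through which all elements factor. Then $m^-$ is provably invertible and $m^+$ is bijective, so $m$ is invertible in $F$. This gives the remaining axiom of $\B$.

\emph{Separation and P7.} Suppose it is provable that $\{a\in A\mid\phi(a)\}$ exists, and let $Y^-$ name it. Let $Y^+$ be the set of $a\in A^+$ for which $\phi(a)$ is slashed. For such $a$, the element $a^-$ factors through $Y^-$. We obtain a subobject $Y$ of $A$, and it witnesses that this instance of Separation is slashed. If the hypothesis of P7 is slashed and $S$ proves P7, it is provable that $\{(a,b)\mid\phi(a,b)\}$ exists. This is then slashed, and the conclusion of P7 follows in $\B$.

\emph{P2 and P3.} Suppose that \corners{$(A,\prec)$ is well-founded} is slashed. If $Y\subseteq A^+$ is inductive for $\prec^+$, then it is slashed that the subobject with plus part $Y$ and minus part $A^-$ is inductive. So $Y=A^+$, and $\prec^+$ is well-founded. If it is also slashed that $\phi$ is inductive, then $\forall a\,\phi(a)$ is provable, and induction along $\prec^+$ shows that each $\phi(a)$ is slashed. For P2, use induction on $\N^+=\omega$.

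\emph{Replacement.} Suppose $\forall u\in U\,\exists!\Theta\,\phi(u,\Theta)$ is slashed. By Lemma~\ref{lem:descent}, closed terms name a family $\rho^-$ over $U^-$ whose fibres provably satisfy $\phi$. For each $u\in U^+$, choose $\Theta_u$ in $F$ with $\phi(u,\Theta_u)$ slashed. There is provably a unique isomorphism from $\Theta_u^-$ to the fibre of $\rho^-$ at $u^-$, so this isomorphism lies in $\mathcal C$. Use these isomorphisms to map $\rho^+=\coprod_u\Theta_u^+$ to $\Gamma\rho^-$. The resulting family $\rho$ has $\rho_u\cong\Theta_u$ in $F$. Hence $\forall u\,\phi(u,\rho_u)$ is slashed.

\emph{Markov's principle.} Let $f:\N\to2$ in $F$, with $\neg\forall n\,(fn=0)$ slashed. In an $\omega$-model of $S$, we have $f^-(n)=1$ for some standard $n$. Since $S$ proves that $f^-(n)$ equals the numeral $f^+(n)$, we get $f^+(n)=1$.

\emph{Negations.} If $S\vdash\neg\chi$, then $\chi$ is not provable and so not slashed. Thus $\neg\chi$ is slashed. This covers C2--C4.
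\end{proof}

\begin{corollary}
\label{cor:slash}
Let $T$ consist of $\B$, some old axioms, and finitely many negated sentences true in $\mathfrak M$. Then $T$ has the existence and disjunction properties.
\end{corollary}

\begin{proof}
Take $S$ to be the definitional completion of $T$. Every theorem of $T$ is slashed. A slashed disjunction has a provable disjunct, and a slashed existential statement has closed terms as provable witnesses.
\end{proof}

\section{Do the new axioms preserve the existence property?}
\label{sec:EP}

\subsection{Yes, for Materialization without Replacement}

\begin{proposition}
\label{prop:inner}
Let $T_0$ be $\B$ with any old axioms other than Replacement. Then $T=T_0+{}$Materialization has the existence and disjunction properties.
\end{proposition}

\begin{proof}
Let $\phi^\M$ be $\phi$ with its object quantifiers restricted to $\M$. We claim that $T_0\vdash\phi^\M$ for every axiom $\phi$ of $T$. For $\B$, P6 and I1 this is Corollary~\ref{cor:M}. The relativized instance of P2, P3, P7, Separation or C3 for a formula $\psi$ follows from the instance for $\psi^\M$, by the same corollary. The axioms C1, C2 and C4 pass to $\M$ because it is full. Materialization holds in $\M$ because extensional well-founded graphs are themselves materializable.

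So if $T\vdash\exists\Theta\,P$, then $T_0\vdash\exists\Theta\,P^\M$. Corollary~\ref{cor:slash} gives a definable witness, which also works for $P$ in $T$ because $T\vdash P\leftrightarrow P^\M$. Disjunctions are treated in the same way.
\end{proof}

\subsection{Yes, without Separation or Presentation}

\begin{proposition}
\label{prop:sets}
Suppose $T$ includes Replacement or Collection, and includes neither Separation nor Presentation. Then $T$ has the existence and disjunction properties.
\end{proposition}

Let $T_0$ consist of $\B$, Replacement, and the old axioms of $T$. A given theorem of $T$ has a proof in $T_0+\theta$, where $\theta$ is a finite conjunction of new axioms of $T$. Put
\[T_1=T_0+\neg\neg\theta.\]
This is a subtheory of $T$ to which Corollary~\ref{cor:slash} applies. We shall show that
\begin{equation}\label{eq:IP}
\begin{aligned}
T_0+\theta\vdash\exists\Theta\,P\quad&\text{implies}\quad T_1\vdash\exists\Theta\,(\theta\to P),\\
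T_0+\theta\vdash\phi\lor\psi\quad&\text{implies}\quad T_1\vdash(\theta\to\phi)\lor(\theta\to\psi).
\end{aligned}
\end{equation}
Since $T\vdash\theta$, the proposition follows at once.

We use Rathjen's realizability with sets of witnesses \cite{R12}, which is based on Normann's set recursion \cite{Normann}. The change is that its truth conditions are imposed only under the hypothesis $\theta$. This lets us work throughout in $T_1$.

\subsubsection{Set recursion}

Let $\V$ be the class of extensional well-founded accessible pointed graphs, with isomorphism as equality. We use the following results of \cite[Sections 8 and 9]{Shulman}. In $\B$ + Replacement, $\V$ satisfies the material axioms of extensionality, empty set, pairing, union, $\Delta_0$-separation, infinity, exponentiation, $\Delta_0$-set-induction, transitive closure and replacement. With I1 it satisfies the power set axiom. Sending a material set to its set of members is an equivalence from the category of sets of $\V$ to $\M$. We use this functor to evaluate formulas of $L$ at material sets and functions. The quantifiers of such formulas still range over all of $\Set$.

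Fix a finite list of partial operations on $\V$, each defined by an $\in$-formula. It contains $\mathsf k(x,y)=x$, pairing, projections, unions, and the finitely many other operations used below for the proof under consideration. None of them depends on the application we are about to define. Add symbols $\mathsf s$ and $\mathsf{map}$, of arities $3$ and $2$, and code all symbols by numerals.

Read a triple $(a,b,c)$ as ``$a\cdot b=c$''. A \emph{rule} is a pair consisting of a set of premises and a conclusion, of one of four kinds.
\begin{enumerate}
\item With no premises, $\langle o,\vec x\rangle\cdot b=\langle o,\vec x,b\rangle$, if the list $\vec x,b$ is shorter than the arity of $o$.
\item With no premises, $\langle o,\vec x\rangle\cdot b=c$, if $o$ is a listed operation and $o(\vec x,b)=c$.
\item From $x\cdot z=u$, $y\cdot z=v$ and $u\cdot v=c$, conclude $\langle\mathsf s,x,y\rangle\cdot z=c$.
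\item For a function $g$ on $x$: from all $f\cdot u=g(u)$ with $u\in x$, conclude $\langle\mathsf{map},x\rangle\cdot f=\operatorname{ran}g$.
\end{enumerate}
A \emph{computation} is a set of rules in which every premise is the conclusion of a member, and on which the relation ``supplies a premise of'' is well-founded. Define $a\cdot b=c$ to mean that this triple is a conclusion in some computation.

\begin{lemma}
Application is single-valued and closed under the four rules.
\end{lemma}

\begin{proof}
Let $K,K'$ be computations. Induction on $r\in K$ shows that any $r'\in K'$ whose conclusion has the same inputs $a,b$ is equal to $r$. The induction formula is bounded, so P3 is not needed. Thus application is single-valued, and the union of a set of computations is a computation.

If $a\cdot b$ is defined, the rules reachable from its last rule through finitely many premises form a computation depending only on $a,b$. Given a rule whose premises hold, collect these canonical computations by Replacement, take their union, and adjoin the rule.
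\end{proof}

So $\V$ is a partial combinatory algebra, and we have $\lambda$-abstraction and a fixed-point operator \cite[Chapter VI]{Beeson}. Using $\mathsf{map}$, the expression $\{t(u)\mid u\in x\}$ is a term, defined whenever all the $t(u)$ are.

\subsubsection{Realizers}

For formulas with material parameters, define $e\Vdash\phi$ as follows. In the quantifier clauses, $x$ ranges over material sets or functions of the appropriate sort. To say that a term realizes a formula includes saying that it is defined.
\begin{itemize}
\item If $\phi$ is an equation, $\top$ or $\bot$, then $e\Vdash\phi$ means $\phi$.
\item $e\Vdash\phi\land\psi$ if $e$ is a pair of realizers of $\phi$ and $\psi$.
\item $e\Vdash\phi_0\lor\phi_1$ if $e$ is an inhabited set of pairs $(i,d)$ with $i\in\{0,1\}$ and $d\Vdash\phi_i$.
\item $e\Vdash\exists x\,\phi$ if $e$ is an inhabited set of pairs $(x,d)$ with $d\Vdash\phi(x)$.
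\item $e\Vdash\phi\to\psi$ if $\theta\to(\phi\to\psi)$ holds in $\Set$, and $e\cdot d\Vdash\psi$ whenever $d\Vdash\phi$.
\item $e\Vdash\forall x\,\phi$ if $\theta\to\forall x\,\phi$ holds in $\Set$, and $e\cdot x\Vdash\phi(x)$ for all material $x$.
\end{itemize}
We call the conditions involving $\theta$ \emph{side conditions}. By induction on $\phi$, if $e\Vdash\phi$ then $\theta\to\phi$. To prove \eqref{eq:IP}, it is therefore enough to give a closed term that provably realizes the given theorem of $T_0+\theta$.

\begin{lemma}
The rules of intuitionistic logic preserve realizability by terms.
\end{lemma}

\begin{proof}
For each $\phi$ there is a closed term $m_\phi$ taking an inhabited set of realizers of $\phi$ to a single realizer. For atomic formulas it is constant, for conjunctions it works componentwise, and for $\lor$ and $\exists$ it is union. For $\phi\to\psi$ and $\forall x\,\psi$ it is
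\[\lambda s\,\lambda y.\ m_\psi\cdot\{e\cdot y\mid e\in s\}.\]

Now assign terms to natural deductions as usual. Introductions of $\lor$ and $\exists$ use singletons. Suppose $e\Vdash\exists x\,\phi$, and $t(x,d)$ realizes $\psi$ whenever $d\Vdash\phi(x)$. Then $m_\psi\cdot\{t(x,d)\mid(x,d)\in e\}$ realizes $\psi$. To eliminate a disjunction, map the two branches over the sets $\{d\mid(i,d)\in e\}$ for $i=0,1$, and apply $m_\psi$ to the union. In introductions of $\to$ and $\forall$, the open assumptions hold under $\theta$ because they are realized. The deduction itself then gives the side condition.
\end{proof}

Call $\phi(\Delta)$ \textbf{self-realizing} if, provably for material $\Delta$, it is true whenever it has a realizer, and a fixed term $r_\phi(\Delta)$ realizes it whenever it is true.

\begin{lemma}
Formulas built from equations and basic predicates by connectives and arrow quantifiers are self-realizing. So is well-foundedness.
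\end{lemma}

\begin{proof}
All the universal constructions have definable versions in $\V$. For W-types, take any material copy and replace each tree by its set of paths, as in Corollary~\ref{cor:M}. A basic predicate says that a diagram is isomorphic to the standard one. By exponentiation and bounded separation, the formulas in the first assertion therefore define subsets in $\V$, and we may list the operations producing these subsets.

We argue by induction on formulas, inside an induction along the list of basic predicates. The steps for equations, $\land$, $\to$ and $\forall f$ are immediate, since all arrows between material sets are material. For $\exists f\,\phi$, map $f\mapsto(f,r_\phi)$ over $\{f\mid\phi\}$. For $\phi_0\lor\phi_1$, map $z\mapsto(i,r_{\phi_i})$ over $\{z\in\{0\}\mid\phi_i\}$ for each $i$, and take the union.

A basic predicate, or well-foundedness, is a conjunction of formulas $\forall\Theta(\alpha\to\beta)$ with $\alpha,\beta$ already known to be self-realizing. If it is true, the terms $\lambda\Theta\,\lambda d.\,r_\beta$ realize the conjuncts. If it is realized, it holds in $\M$, and hence in $\Set$ by Corollary~\ref{cor:M}.
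\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
It remains to realize the axioms of $T_0+\theta$. Their outer side conditions hold because they are true under $\theta$.

\emph{$\B$, P6, I1, C1 and Materialization.} Each has the form $\forall\Delta(\alpha\to\exists\Theta\,\beta)$ with $\alpha,\beta$ self-realizing, and a witness $\Theta$ is given by definable operations in $\V$. For Materialization the witness is the transitive closure with its membership relation. Use this witness and $r_\beta$.

\emph{C2--C4.} If $T_0\vdash\neg\chi$, a realizer of $\chi$ would give $\theta\to\chi$ and hence $\neg\theta$. This contradicts the axiom $\neg\neg\theta$, so anything realizes $\neg\chi$.

\emph{P3 and P2.} Suppose well-foundedness of $\prec$ is realized, hence true, and $e$ realizes that $\phi$ is inductive. By P3 we have $\theta\to\forall a\,\phi(a)$, which gives all the side conditions. Use the fixed-point operator to obtain $h$ with
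\[h\cdot a\simeq e\cdot a\cdot(\lambda b\,\lambda d.\,h\cdot b).\]
A second use of P3 shows that $h\cdot a\Vdash\phi(a)$ for every $a$. Over $\B$, P2 is equivalent to P3 for the successor relation on $\N$. For that relation the argument uses only P2.

\emph{Collection and Replacement.} Suppose $e\Vdash\forall u\in U\,\exists\Theta\,\phi(u,\Theta)$. Unpack the nested sets $e\cdot u$ using $\mathsf{map}$ and union. This computes a set $W$ of triples $(u,\Theta,d)$ with $d\Vdash\phi(u,\Theta)$, whose projection $p:W\to U$ is surjective. The disjoint union of their diagrams is a material family $\rho$ over $W$. At $w=(u,\Theta,d)$, the diagram $\Theta$ with its inclusions is a fibre of $\rho$. This fact is self-realizing, so from $w$ we compute a realizer of $\phi(pw,\rho_w)$. In particular $\forall w\,(\theta\to\phi(pw,\rho_w))$, which is the side condition for $\forall w$. We have computed a realizer of the conclusion of Collection, without assuming Collection.

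This handles the instances of Collection in $\theta$. It also handles Replacement, by Lemma~\ref{lem:descent} and the realizability of the theorems of $\B$. Finally, P7 follows from Replacement.
\end{proof}

\subsection{Otherwise, no}

The idea of limiting a definable witness by its value at a classical point of a model goes back to Friedman and \v{S}\v{c}edrov \cite{FS85}. We use models with many classical points accumulating at one other point.

\subsubsection{The models}

For an uncountable cardinal $\kappa$, let $X_\kappa=\kappa\cup\{\infty\}$. The points of $\kappa$ are isolated, and the neighbourhoods of $\infty$ are the cofinite sets containing it.

For an open set $U$ and a diagram of sheaves on $U$, define $U\Vdash\phi$ by the Kripke--Joyal clauses. An equation is forced if it holds, and $\bot$ is forced only by $\emptyset$. Disjunctions and existential statements must be witnessed on an open cover. Implications and universal statements are tested on all open $V\subseteq U$, with variables ranging over sheaves on $V$ and their maps. This is the stack semantics \cite{Stack}, written in terms of open sets, and it is sound for intuitionistic logic. At an isolated point $i$, we have $\{i\}\Vdash\phi$ exactly when $\phi$ is true of the stalks at $i$.

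\begin{lemma}
\label{lem:valid}
Every $X_\kappa$ forces $\B$ and all the old and new axioms.
\end{lemma}

\begin{proof}
Sheaves on an open set form a topos with natural numbers, and restriction preserves this structure. Elements are local sections, and the forcing clauses then give well-pointedness. So IETCS is forced.

For Separation, the sections $a\in A(V)$ with $V\Vdash\phi(a)$ form a subsheaf. For Collection over a sheaf $A$, choose a set of sections $a_j\in A(V_j)$ representing all germs, and diagrams $\Theta_j$ with $V_j\Vdash\phi(a_j,\Theta_j)$. The sum of these diagrams is the required family over $\coprod_jV_j$. The axioms P2, P3 and P6--P8 follow.

Every open cover of an open set has a disjoint open refinement: keep one member containing $\infty$, if there is one, and use singletons for the remaining points. So every epimorphism onto a sum of open sets splits. Such sums are stable under restriction, and every sheaf is a quotient of one. This gives Presentation. It also shows that every sheaf is a subquotient of the constant sheaf on an ordinal. That sheaf, with its order, is forced to be extensional and well-founded; for the latter, an inductive subsheaf contains each constant section by transfinite induction. Corollary~\ref{cor:M} now gives Materialization.

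The axioms C2--C4 hold because the isolated points are dense. For Markov's principle, an arrow $\N\to2$ on $U$ is a sequence of relatively clopen sets $W_n\subseteq U$. The hypothesis implies that they cover the isolated points of $U$. If $\infty\in U$ belonged to none of them, each would be finite, although $U$ is uncountable. So they cover $U$.
\end{proof}

For an infinite cardinal $\mu$, call a sheaf \textbf{$\mu$-thin} if its stalks at isolated points have size at most $\mu$.

\begin{lemma}
\label{lem:thin}
Suppose $T$ is forced by every $X_\kappa$, has the existence property, and proves $\exists\Theta\,P(\Theta)$. Then there is an infinite $\mu$ such that, for every uncountable $\kappa$, some neighbourhood of $\infty$ forces $P$ of a diagram of $\mu$-thin sheaves.
\end{lemma}

\begin{proof}
Take $\Delta,Q,c$ from the existence property. An isolated point shows that $T$ is true in the category of sets. There $Q$ has a solution, unique up to isomorphism. Let $\mu$ bound the sizes of its objects. For any $\kappa$, some neighbourhood of $\infty$ carries a diagram $\Delta$ for which $Q(\Delta)\land P(c)$ is forced. Its stalk at each isolated point satisfies $Q$, so its sheaves are $\mu$-thin.
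\end{proof}

In contrast, a definable sheaf can be large at $\infty$:
\begin{equation}\label{eq:cantor}
|(2^\N)_\infty|\geq\kappa.
\end{equation}
Indeed, list the isolated points without repetition as $i_{\alpha,n}$, for $\alpha<\kappa$ and $n<\omega$. For each $\alpha$, the sequence of clopen sets $(\{i_{\alpha,n}\})_n$ is a global section of $2^\N$. Any two of these sections differ at infinitely many points, so their germs at $\infty$ differ.

\subsubsection{Presentation and Collection}

Let $\operatorname{Cov}(P)$ be \corners{$P$ is projective and surjects onto $2^\N$}.

\begin{lemma}
\label{lem:cover}
If $\kappa>\mu$, no neighbourhood of $\infty$ forces $\operatorname{Cov}(P)$ for a $\mu$-thin sheaf $P$.
\end{lemma}

\begin{proof}
Suppose one does, and cover $P$ by a sum of open sets. This cover splits on some neighbourhood $U$ of $\infty$. On $U$, then, $P$ is a subsheaf of a sum of open sets, so it is itself such a sum, say $\coprod_jW_j$. Its stalk at $x$ is $\{j\mid x\in W_j\}$.

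Fix a countably infinite set $I$ of isolated points of $U$. Every $W_j$ containing $\infty$ meets $I$. Hence $P_\infty\subseteq\bigcup_{i\in I}P_i$ has size at most $\mu$. But $P_\infty$ surjects onto $(2^\N)_\infty$, contradicting \eqref{eq:cantor}.
\end{proof}

\begin{proposition}
\label{prop:N12}
Let $T\supseteq\B$ be forced by every $X_\kappa$. If $T$ proves Presentation, or both Separation and Collection, then $T$ lacks the existence property.
\end{proposition}

\begin{proof}
In the first case $T\vdash\exists P\operatorname{Cov}(P)$, and Lemmas~\ref{lem:thin} and~\ref{lem:cover} apply directly.

In the second case, apply Collection over $\{u\in1\mid\exists P\operatorname{Cov}(P)\}$ and take the total space of the resulting family. This proves
\[\exists Y\,\bigl(\exists P\operatorname{Cov}(P)\to\exists P\,(\operatorname{Cov}(P)\land P\text{ injects into }Y)\bigr).\]
If $T$ had the existence property, we could take $\mu$ from Lemma~\ref{lem:thin}, any $\kappa>\mu$, and a $\mu$-thin witness $Y$ near $\infty$. The antecedent is forced, by Lemma~\ref{lem:valid}. So on a smaller neighbourhood a subsheaf of $Y$ satisfies $\operatorname{Cov}$, contrary to Lemma~\ref{lem:cover}.
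\end{proof}

\subsubsection{Materialization}

We first show that thin graphs cannot be too large at $\infty$. We then define a rigid structure that exceeds the bound.

\begin{lemma}
\label{lem:graph}
Let $\kappa=\mu^{++}$. If a neighbourhood of $\infty$ forces a $\mu$-thin graph $(G,\prec)$ to be extensional and well-founded, then $|G_\infty|\leq\beth_{\mu^+}$.
\end{lemma}

\begin{proof}
At an isolated point $i$, the graph $G_i$ is well-founded, and its nodes have ranks below $\mu^+$. A germ $g\in G_\infty$ determines a family $(g_i)$ up to finitely many coordinates. Call this class of families $\bar g$. There are at most $2^\kappa$ such classes.

Since $\kappa$ is regular and greater than $\mu^+$, some ordinal is the rank of $g_i$ for $\kappa$ many $i$. Let $r(g)<\mu^+$ be the least one. If $h\prec g$ in $G_\infty$, then $h_i\prec g_i$ for all but finitely many $i$. So $h_i$ has rank below $r(g)$ for $\kappa$ many $i$, and regularity gives $r(h)<r(g)$.

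Suppose $\bar g=\bar h$, and $g,h$ have the same predecessors in $G_\infty$. Represent them by sections on a neighbourhood where they agree at every isolated point. Their subsheaves of predecessors have the same stalks everywhere, so they are equal. Extensionality gives $g=h$.

Thus the sets $L_\alpha=\{g\mid r(g)<\alpha\}$ satisfy $|L_{\alpha+1}|\leq2^\kappa\cdot2^{|L_\alpha|}$. By induction, $|L_\alpha|\leq\beth_\alpha(2^\kappa)$. Since $2^\kappa\leq\beth_{\mu+3}$, we obtain $|G_\infty|\leq\beth_{\mu+3+\mu^+}=\beth_{\mu^+}$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
There is a formula $\psi(\Delta)$, with an object $W$ in $\Delta$, such that every $X_\kappa$ forces $\exists!\Delta\,\psi$, and every solution on a neighbourhood of $\infty$ has $|W_\infty|\geq\beth_\kappa$.
\end{lemma}

\begin{proof}
Let $o$ be \corners{Every subset of $1$ is empty or inhabited}. An open set forces $o$ exactly when it omits $\infty$. Say that $Y$ is \emph{closed} if $o$ implies that $Y$ is a singleton. A sheaf is forced to be closed exactly when its stalks at isolated points are singletons. On a neighbourhood of $\infty$, these are the skyscraper sheaves at $\infty$. Maps from any sheaf $A$ to such a sheaf $Y$ correspond to functions $A_\infty\to Y_\infty$. In particular, taking the stalk is an equivalence from closed sheaves to sets.

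Obtain $\chi^c$ from a formula $\chi$ by restricting object quantifiers to closed sets and replacing $\bot$ by $o$. For a diagram of closed sheaves on $U$, simultaneous induction on $\chi$ gives:
\begin{itemize}
\item if $\infty\notin U$, then $U\Vdash\chi^c$;
\item if $\infty\in U$, then $U\Vdash\chi^c$ exactly when $\chi$ is true of the stalks at $\infty$.
\end{itemize}
For $\lor$ and $\exists$, use a member of the cover containing $\infty$. For $\to$ and $\forall$, the first assertion disposes of the open sets omitting $\infty$.

A \emph{closed reflection} of $2^\N$ is a map $2^\N\to Z$ that is universal among maps to closed sets. On a neighbourhood of $\infty$, this is forced exactly when $Z$ is closed and the map is bijective on stalks at $\infty$.

Let $\Delta$ be a diagram $R\rightrightarrows W$. Let $\chi(Z,\Delta)$ be a formula of $L$ saying, in the category of sets of a model of ZFC, that $R$ is a well-ordering of $W$ of order type $\beth_{|Z|}$. Such a formula exists because the model is recovered from its category of sets as $\V$. Let $\psi(\Delta)$ say that $W$ and $R$ are closed, and that $\chi^c(Z,\Delta)$ holds for some closed reflection $Z$ of $2^\N$.

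Away from $\infty$, the only solution is the terminal diagram. On a neighbourhood of $\infty$, the solutions are the skyscrapers on well-orderings of type $\beth_\lambda$, where $\lambda=|(2^\N)_\infty|$. Isomorphic well-orderings are uniquely isomorphic, so $\exists!\Delta\,\psi$ is forced. Finally, $\lambda\geq\kappa$ by \eqref{eq:cantor}.
\end{proof}

\begin{proposition}
\label{prop:N3}
Let $T\supseteq\B$ be forced by every $X_\kappa$. If $T$ proves Separation, Replacement and Materialization, then $T$ lacks the existence property.
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:rigid}. In $T$, form $\{u\in1\mid\exists!\Delta\,\psi\}$ and apply Replacement over it. Then materialize the total space of the $W$-component. This proves that there is an extensional well-founded graph $G$ such that
\[\exists!\Delta\,\psi\ \to\ \exists\Delta\,(\psi\land W\text{ injects into }G).\]
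Suppose $T$ has the existence property. Take $\mu$ from Lemma~\ref{lem:thin} for this theorem, let $\kappa=\mu^{++}$, and let $G$ be a $\mu$-thin witness near $\infty$. The antecedent is forced, so the last two lemmas give
\[\beth_\kappa\leq|W_\infty|\leq|G_\infty|\leq\beth_{\mu^+},\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T$ includes (N1), (N2) or (N3), apply Lemma~\ref{lem:valid} and Proposition~\ref{prop:N12} or~\ref{prop:N3}.

Suppose it includes none of them. If it has no new axiom, apply Corollary~\ref{cor:slash}. If it has Collection, or both Materialization and Replacement, then it omits Separation, and Proposition~\ref{prop:sets} applies. The remaining case is Proposition~\ref{prop:inner}.
\end{proof}

\section{Does the disjunction property survive?}
\label{sec:DP}

\subsection{With Materialization}

By Proposition~\ref{prop:N3}, Materialization cannot always be slashed using definable constants. Henkin constants materialize minus parts. To materialize plus parts, which can have any size, we also add constants for an infinite descending chain.

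\begin{proof}[Proof of Theorem~\ref{thm:DP}(a)]
By Corollary~\ref{cor:slash}, we may assume that $T$ includes Materialization. Add constants for a graph $(D,\prec)$ and for elements $d_0,d_1,\dots$ of $D$. Add axioms saying that $D$ is extensional and well-founded, that $d_{n+1}\prec d_n$ for each $n$, and that $d_n\neq d_m$ for $n\neq m$. This extension is conservative, since finitely many of these axioms can be satisfied by numerals in $(\N,<)$.

It is also sound. An $\in$-minimal transitive model of ZFC contains an $\omega$-model of ZFC, by $\Sigma^1_1$ absoluteness. By minimality, that $\omega$-model is ill-founded. Interpret $D$ as one of its ill-founded ordinals.

Let $S$ be the Henkin completion of the extension. It is conservative over $T$. By Proposition~\ref{prop:slash}, it remains only to slash \corners{$A$ is materializable} for each object $A$ of $F$.

Henkin constants give an injection $\iota$ of $A^-$ into a provably extensional well-founded graph $G^-$. Give this graph an empty plus part, and call the result $G$. Its extensionality and well-foundedness are slashed.

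Enumerate $A^+$ as $(a_\alpha)_{\alpha<\lambda}$ without repetition. Define a graph $H$ in $F$ by taking $H^-=D$ and $H^+=\omega\times\lambda$, with $(n,\alpha)$ lying over $d_n$, and
\[(m,\beta)\prec^+(n,\alpha)\quad\Longleftrightarrow\quad m=n+1\text{ and }\beta<\alpha.\]
Suppose it is slashed that $(n,\alpha)$ and $(n',\alpha')$ have the same predecessors. Then $S\vdash d_n=d_{n'}$, so $n=n'$. The two nodes also have the same $\prec^+$-predecessors, so $\alpha=\alpha'$. Next suppose it is slashed that $Y\subseteq H$ is inductive. Then $Y^-$ is provably all of $D$, and induction on $\alpha$ gives $Y^+=H^+$. Thus extensionality and well-foundedness of $H$ are slashed.

Let $R_1\subseteq G\times A$ have the converse of the graph of $\iota$ as its minus part, and an empty plus part. Let $R_2\subseteq H\times A$ have minus part $D\times A^-$ and plus part $\{((0,\alpha),a_\alpha)\mid\alpha<\lambda\}$. The statement that elements of $A$ are determined by these two relations is provable because of $R_1$. It is then slashed because $R_2^+$ separates the elements of $A^+$. Lemma~\ref{lem:layer} is a theorem of $\B$, so its conclusion is slashed.
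\end{proof}

\subsection{With Collection or Presentation}

Let $T$ be as in Theorem~\ref{thm:DP}(b). We use number realizability with truth, as Rathjen does for material theories \cite{R05,R08}, followed by the construction of a topos from partial equivalence relations \cite{HJP}.

\subsubsection{Predicates}

Work in $T$, with names for $\N$, $\Omega$ and
\[\Sigma=\{(p,K)\in\Omega\times\Omega^\N\mid K\text{ is inhabited}\to p\}.\]
A \emph{predicate} on $X$ is an arrow $R:X\to\Sigma$, with components $R^\circ$ and $R^r$. Let $L^+$ have the connectives and quantifiers of $L$, and two kinds of atoms: $R(x)$ for predicates $R$, and $[\chi]$ for formulas $\chi$ of $L$. The \emph{truth} $\phi^\circ$ of a formula of $L^+$ is obtained by erasing brackets and replacing $R(x)$ with $R^\circ(x)$.

Writing $n\cdot m$ for Kleene application, define
\begin{align*}
n\rr[\chi]&\iff\chi,\\
n\rr R(x)&\iff n\in R^r(x),\\
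n\rr\phi\to\psi&\iff(\phi^\circ\to\psi^\circ)\land\forall m\,(m\rr\phi\to n\cdot m\rr\psi),\\
n\rr\forall x\,\phi&\iff\forall x\,(n\cdot0\rr\phi),\\
n\rr\exists x\,\phi&\iff\exists x\,(n\rr\phi).
\end{align*}
The other connectives have Kleene's clauses. In particular, a realizer of a disjunction codes a choice of disjunct and a realizer of it. A realized formula is true.

Call a formula \textbf{valid} if $T$ proves that a particular numeral realizes its universal closure. Valid formulas are closed under deduction by the usual combinators. Here $\Sigma^0_1$-soundness lets us replace a provably defined application of numerals by its value.

\begin{lemma}
\label{lem:principles}
The following are valid.
\begin{enumerate}
\item The formulas $[\chi]$ for theorems $\chi$ of $T$, $\neg[\bot]$, and $\phi\to[\phi^\circ]$; commutation of brackets with $\land,\to,\forall,\exists$; and substitution along $[x=y]$.
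\item Comprehension, $\exists R\,\forall x\in X\,(R(x)\leftrightarrow\phi(x))$, for bounded $\phi$, and for all $\phi$ if $T$ includes Separation.
\item For $\Nat(x)=(\top,\{x\})$: closure of $\Nat$ under zero and successor, and induction over $\Nat$ for bounded formulas, or all formulas if $T$ includes P2.
\item For a predicate $\prec$ on $X\times X$: the implication from $[\prec^\circ\text{ is well-founded}]$ to induction along $\prec$, for bounded formulas, or all formulas if $T$ includes P3.
\end{enumerate}
Here boundedness applies also to the quantifiers inside brackets.
\end{lemma}

\begin{proof}
Part 1 is immediate from the clauses. For part 2, take $R(x)=(\phi^\circ(x),\{n\mid n\rr\phi(x)\})$. Part 3 is realized by primitive recursion, and verified by induction in $T$.

For part 4, let $e$ realize $\forall x\,(\forall y\,(y\prec x\to\phi(y))\to\phi(x))$. Induction along $\prec^\circ$ gives $\forall x\,\phi^\circ(x)$. By the recursion theorem, compute $h$ from $e$ so that $h\cdot0$ is defined and $h\cdot0\cdot k\simeq e\cdot0\cdot h$ for all $k$. Realized instances of $\prec$ are true, so a second induction along $\prec^\circ$ gives $e\cdot0\cdot h\rr\phi(x)$ for all $x$.
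\end{proof}

\subsubsection{The interpretation}

Translate a formula $\phi$ of $L$ into a formula $\phi^\sharp$ of $L^+$ as follows. Objects become pairs $(X,\approx)$, where $\approx$ is a symmetric and transitive predicate. Arrows become total single-valued predicates that are invariant under these relations and supported on their domains. Equality of arrows becomes equivalence of predicates.

Passing from $(X,\approx^\circ)$ to the subquotient of $X$ that it presents is full, faithful and essentially surjective. Induction on formulas therefore gives, for sentences,
\begin{equation}\label{eq:truth}
T\vdash(\phi^\sharp)^\circ\leftrightarrow\phi.
\end{equation}

\begin{proposition}
\label{prop:sharp}
If $T\vdash\phi$, then $\phi^\sharp$ is valid.
\end{proposition}

\begin{proof}
By \eqref{eq:truth}, the truth conditions of the translated axioms hold. We may omit P6--P8, since they follow from the other axioms of $T$ when present.

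\emph{IETCS.} Parts 1 and 2 of Lemma~\ref{lem:principles} give higher-order intuitionistic logic without extensionality, with power types $\Sigma^X$. The proof in \cite{HJP} that partial equivalence relations form a topos is a deduction in this logic. Elements of $(X,\approx)$ are represented by the $x$ with $x\approx x$, and subobjects by invariant predicates. Unions, images and the empty subobject are given by $\lor$, $\exists$ and $\bot$. A mono that is surjective on elements has its converse as an inverse. These facts give well-pointedness. By part 3, $\N$ with the relation $\Nat(x)\land[x=y]$ satisfies Peano's axioms, so it is a natural numbers object.

\emph{Separation, P2 and P3.} The first two follow from parts 2 and 3. For P3, translated well-foundedness of $\prec$ implies, in brackets, that $\prec^\circ$ is well-founded on the subquotient, and hence on $X$. Apply part 4 to $x\approx x\to\phi^\sharp(x)$.

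\emph{Materialization.} Inject $X$ into an extensional well-founded graph $G$. With bracketed equality and edge relation, $G$ is extensional by part 1 and well-founded by part 4. Since $(X,\approx)$ is a subquotient of it, Corollary~\ref{cor:M} applies.

\emph{C1--C4.} A true negation is realized by any number, which gives C2--C4. For C1, a realizer that $f$ is an arrow $\N\to2$ computes each value of $f$, with a realizer of the corresponding equation. These are the true values. By Markov's principle in $T$, the search for the value $1$ terminates.

For the last two axioms, let $E(x)$ be $x\approx x$, and put
\[\widehat E=\{(x,m)\mid m\rr E(x)\}+\{x\mid E^\circ(x)\}.\]
Given a surjection $W\to\widehat E$, let $\pi:W\to X$ be the induced map. Define $E_W(w)$ to be $(\top,\{m\})$ if $w$ lies over $(x,m)$, and $(\top,\emptyset)$ if it lies over the second summand. Then
\[E(x)\leftrightarrow\exists w\,(E_W(w)\land[\pi w=x])\]
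has a fixed realizer. So $W$, with the relation $E_W(w)\land[w=w']$, is an object $\widetilde W$ covering $(X,\approx)$.

\emph{Presentation.} Choose $W$ projective in $T$. Let $e$ realize $\forall w\,(E_W(w)\to\exists y\in Y\,R(w,y))$. By projectivity, choose $s:W\to Y$ so that $e\cdot0\cdot m\rr R(w,sw)$ for $w$ over $(x,m)$, and $R^\circ(w,sw)$ for $w$ over the second summand. The same $e$ then realizes $\forall w\,(E_W(w)\to R(w,sw))$. Applied to the converse of a surjection onto $\widetilde W$, this gives a section. So $\widetilde W$ is projective, with a realizer independent of $W$.

\emph{Collection.} Let $e$ realize $\forall x\,(E(x)\to\exists\Theta\,\psi(x,\Theta))$, where $\psi$ says that $\Theta$ is a translated diagram satisfying the translated formula. Apply Collection in $T$ over $\widehat E$. Use the condition $e\cdot0\cdot m\rr\psi(x,\Theta)$ on the first summand, and $\psi^\circ(x,\Theta)$ on the second. We obtain $W$ and a family $\rho$, and from $e$ we compute a realizer of
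\[\forall w\,(E_W(w)\to\psi(\pi w,\rho_w)).\]
On each total space, relate $(w,y)$ to $(w',y')$ by $E_W(w)\land[w=w']\land y\approx_wy'$. Assemble the functional predicates in the same way. This is a translated family over $\widetilde W$ with fibres $\rho_w$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DP}(b)]
If $T\vdash\phi_0\lor\phi_1$, then by Proposition~\ref{prop:sharp} a numeral provably realizes $\phi_0^\sharp\lor\phi_1^\sharp$. Its first component is some $i\in\{0,1\}$, and $T$ proves that $\phi_i^\sharp$ is realized, hence true. By \eqref{eq:truth}, $T\vdash\phi_i$.
\end{proof}

\section{Conclusion and further questions}

Theorem~\ref{thm:main} decides the existence property for every combination of the listed axioms over $\B$. Its negative half applies more widely. Propositions~\ref{prop:N12} and~\ref{prop:N3} allow any further axioms forced by all the spaces $X_\kappa$. Dependent choice is one such axiom, since it follows from Presentation.

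Our account of the disjunction property is not complete. Two groups of theories are not covered:
\begin{enumerate}
\item theories without a subobject classifier that include Presentation, or both Separation and Collection;
\item theories that include Presentation and one of the replacement schemes, but not Collection.
\end{enumerate}
The first group contains CETCS itself. Our number realizability uses $\Omega$ to construct dependent products, and it obtains the replacement schemes only through Collection. Do these theories have the disjunction property?

We have also not considered bases without dependent products, or Saving's proposal to extend the existence property to $\SIZF_R$ with relativized dependent choice by the methods of \cite{FS83}. That proposal is of particular interest now, since Presentation is ruled out and dependent choice is its best-known consequence.

\begin{thebibliography}{99}

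\bibitem{Beeson} M. Beeson, \emph{Foundations of Constructive Mathematics}, Springer, 1985.

\bibitem{CR} J. Cook and M. Rathjen, Ordinal analysis of intuitionistic power and exponentiation Kripke Platek set theory, arXiv:1603.03358.

\bibitem{Friedman} H. Friedman, Some applications of Kleene's methods for intuitionistic systems, in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Math. 337, Springer, 1973.

\bibitem{FS83} H. Friedman and A. \v{S}\v{c}edrov, Set existence property for intuitionistic theories with dependent choice, \emph{Ann. Pure Appl. Logic} 25 (1983).

\bibitem{FS85} H. Friedman and A. \v{S}\v{c}edrov, The lack of definable witnesses and provably recursive functions in intuitionistic set theories, \emph{Adv. Math.} 57 (1985).

\bibitem{HJP} J. M. E. Hyland, P. T. Johnstone and A. M. Pitts, Tripos theory, \emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980).

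\bibitem{MP} I. Moerdijk and E. Palmgren, Wellfounded trees in categories, \emph{Ann. Pure Appl. Logic} 104 (2000).

\bibitem{Myhill} J. Myhill, Some properties of intuitionistic Zermelo--Fraenkel set theory, in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Math. 337, Springer, 1973.

\bibitem{Normann} D. Normann, Set recursion, in \emph{Generalized Recursion Theory II}, North-Holland, 1978.

\bibitem{Palmgren} E. Palmgren, Constructivist and structuralist foundations: Bishop's and Lawvere's theories of sets, \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{R05} M. Rathjen, The disjunction and related properties for constructive Zermelo--Fraenkel set theory, \emph{J. Symbolic Logic} 70 (2005), 1233--1254.

\bibitem{R08} M. Rathjen, Metamathematical properties of intuitionistic set theories with choice principles, in \emph{New Computational Paradigms}, Springer, 2008.

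\bibitem{R12} M. Rathjen, From the weak to the strong existence property, \emph{Ann. Pure Appl. Logic} 163 (2012), 1400--1418.

\bibitem{R23} M. Rathjen, Ordinal analysis and the set existence property for intuitionistic set theories, \emph{Philos. Trans. Roy. Soc. A} 381 (2023), 20220019.

\bibitem{Saving} M. Saving, On the existence and disjunction properties in structural set theory, arXiv:2312.03717.

\bibitem{Stack} M. Shulman, Stack semantics and the comparison of material and structural set theories, arXiv:1004.3802.

\bibitem{Shulman} M. Shulman, Comparing material and structural set theories, \emph{Ann. Pure Appl. Logic} 170 (2019); arXiv:1808.05204.

\bibitem{Swan} A. W. Swan, CZF does not have the existence property, \emph{Ann. Pure Appl. Logic} 165 (2014); arXiv:1303.3408.

\end{thebibliography}

\end{document}
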